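\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\begin{document}
\title{Quantum Monte Carlo dynamics of the infinite-range transverse field Ising model beyond the static approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the quantum Monte Carlo dynamics of the infinite-range ferromagnet in a transverse field without the static approximation, for single-spin and for worldline updates. We determine the relaxation time up to constants in the paramagnetic phase and on the critical line, uniformly in the number of spins $N$, in the Trotter number, and down to zero temperature. On the critical line it is $\min\{(\beta\Gamma N)^{1/2},N^{2/3}\}$ times that of a free worldline, and the $t^{-1/2}$ decay of the magnetization ends on this scale. At the quantum critical point the static approximation fails once $\beta\Gamma$ reaches $N^{1/3}$. In that regime we prove that the order parameter converges to the stochastic Allen--Cahn equation on the imaginary-time circle.
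\end{abstract}

\section{Introduction}

On a classical computer, quantum annealing is usually imitated by running a Markov chain on the Suzuki--Trotter representation of the spin system. The infinite-range ferromagnet is the basic test case for such chains. For this model Inoue \cite{Inoue10,Inoue14} obtained the flow equation
\begin{equation}\label{flow}
\frac{dx}{dt}=-x+\frac{Jx}{\sqrt{J^2x^2+\Gamma^2}}\tanh\Big(\beta\sqrt{J^2x^2+\Gamma^2}\Big)
\end{equation}
for the magnetization, and deduced the critical decay $t^{-1/2}$. The derivation assumes that each worldline is in equilibrium with the instantaneous field. It also uses the static approximation, in which that field does not depend on imaginary time. The review \cite{Inoue14} names the removal of this approximation as the main open problem.

The phase diagram of the model is known rigorously \cite{CCIL}, and the energy gap $N^{-1/3}$ at the quantum critical point goes back to \cite{BJP}. In the classical model the critical relaxation time is of order $N^{1/2}$ sweeps \cite{LLP,DLP}. Worldline updates were developed in \cite{KRSZ} and analysed on trees in \cite{MWo}. Recent work gives susceptibility bounds and log-Sobolev inequalities \cite{MW}, and rapid mixing of worldline updates \cite{Vuong}, for general interactions at sufficiently high field or temperature. These bounds degenerate at the critical line. On the critical curve of the square lattice, polynomial bounds are known at fixed $\beta\Gamma$ \cite{CDL}. To our knowledge the following questions have remained open.
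\begin{itemize}
\item For which update rule is (\ref{flow}) correct, and how long does the $t^{-1/2}$ law last in a finite system?
\item How does the critical relaxation time depend on the size, the temperature and the Trotter number?
\item When does the static approximation fail, and what describes the dynamics at and across the quantum critical point?
\end{itemize}
We answer all three. The limit equation is the one found for the classical Kac--Ising chain in \cite{BPRS,FR}. The additional difficulty here is that the microscopic spins are strongly coupled along imaginary time, so that single-spin updates give no closed equation for the magnetization.

Section~\ref{sec:model} defines the dynamics and states the results. Section~\ref{sec:one} treats one worldline in an arbitrary field, and Sec.~\ref{sec:eq} treats the equilibrium fluctuations. Relaxation is studied in Sec.~\ref{sec:dyn} and the scaling limit in Sec.~\ref{sec:qcp}. We close with a summary.

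\section{Infinite-range model and quantum Monte Carlo dynamics}\label{sec:model}

\subsection{The Suzuki--Trotter representation}

We consider $\hat H=-\frac{J}{2N}(\sum_i\hat\sigma^z_i)^2-\Gamma\sum_i\hat\sigma_i^x$ with $J,\Gamma>0$, $N\ge2$ spins and $P\ge3$ Trotter slices. Fix $b_0>0$ and assume throughout that
\[
b_0\le\beta\Gamma\le P .
\]
Positive constants $c,C$, and those implied by $\asymp$, depend only on $b_0$. Put
\[
a=\frac{\beta\Gamma}{P},\quad p=e^{-2B}=\tanh a,\quad \theta=\tanh B=e^{-2a},\quad
\kappa=\frac{\tanh\beta\Gamma}{p},\quad L=\frac P\kappa,\quad \gamma=1-\tanh 2B .
\]
Then $\kappa,L\ge1$, $\kappa\asymp1/a$, $L\asymp\beta\Gamma$, $Pp\le L$ and $\gamma\asymp\kappa^{-2}$. Thus $\kappa$ is the correlation length of a free worldline, and $L$ is the length of the imaginary-time circle in that unit.

For functions on $\mathbb Z_P$ we write $\ip ff'=\kappa^{-1}\sum_kf_kf'_k$ for the inner product of $f$ and $f'$, and $|f|$ for the norm, so that $|1|^2=L$. Kernels act by $(Af)_k=\kappa^{-1}\sum_lA_{kl}f_l$. Powers of functions are taken pointwise.

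Let $\nu(\sigma)\propto\exp(B\sum_k\sigma(k)\sigma(k+1))$ be the law of a free worldline $\sigma\in\{\pm1\}^{\mathbb Z_P}$. The Suzuki--Trotter measure is
\[
\mu\propto e^{gN|m|^2/2}\prod_{i=1}^N\nu(\sigma_i),\qquad m=\frac1N\sum_i\sigma_i,\qquad
g=\frac J\Gamma\,\tanh(\beta\Gamma)\,a\coth a .
\]
The critical line is $g=1$. As $P\to\infty$ it becomes $J\tanh\beta\Gamma=\Gamma$. Given the other worldlines, $\sigma_i$ has law $\nu_{h^i}$, where
\[
\nu_h=e^{\ip h\sigma-\Lambda(h)}\nu,\qquad h^i=g(m-\sigma_i/N).
\]

\subsection{Update rules and results}

We study two continuous-time heat-bath chains, both reversible for $\mu$.
\begin{itemize}
\item The \emph{single-spin rule} resamples each $\sigma_i(k)$ from its conditional law at rate $1/\gamma$. It is the reversible form of the rule in \cite{Inoue10,Inoue14}. One unit of time is $1/\gamma\asymp(P/\beta\Gamma)^2$ sweeps.
\item The \emph{worldline rule} resamples each $\sigma_i$ from $\nu_{h^i}$ at rate $1$.
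\end{itemize}
Their generators are $\cL^s,\cL^w$ and their Dirichlet forms are $\cE^s,\cE^w$. Both chains preserve stochastic order. Let $M(t)=\EE\,m_k(t)$ for the chain started with all spins up; it does not depend on $k$. Define
\[
\tau_0=\min\{(NL)^{1/2},N^{2/3}\},\qquad \tau=\min\{(1-g)^{-1},\tau_0\}\quad(g\le1).
\]

\begin{theorem}\label{T1}
Let $g\le1$. For either rule the inverse spectral gap is $\asymp\tau$, and
\[
M(t)\le C(1+t)^{-1/2}e^{-ct/\tau}\qquad(t\ge0).
\]
The converse bound $M(t)\ge c(1+t)^{-1/2}e^{-Ct/\tau}$ holds whenever $1+t\le c\tau$. If $1-g\le1/\tau_0$, and in particular on the critical line, it holds for all $t\ge0$.
\end{theorem}

To describe the quantum critical point, let $\mathbb T=\mathbb R/b\mathbb Z$, let $\xi$ be space-time white noise, and consider
\begin{equation}\label{spde}
\partial_tu=\tfrac14\partial_x^2u+ru-\tfrac12u^3+\sqrt2\,\xi,\qquad x\in\mathbb T .
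\end{equation}
We use the standard theory of this equation \cite{Cerrai,DPZ}. Solutions are pathwise unique, and are monotone and $L^2$-Lipschitz in the initial datum. At positive times they have full support in $L^2$ and moments bounded independently of the datum. Hence the solutions with constant initial value increase, as that value tends to $+\infty$, to a solution $u^\infty$ on $t>0$.

\begin{theorem}\label{T2}
Let $N\to\infty$ with $a\to0$ at any rate, $\beta\Gamma N^{-1/3}\to b\in(0,\infty)$ and $N^{2/3}(g-1)\to r\in\mathbb R$. Start either chain with all spins up, and put
\[
u_N(t,x)=N^{1/3}m_{\lfloor Px/b\rfloor}(N^{2/3}t).
\]
Then the finite-dimensional distributions of the $L^2(\mathbb T)$-valued process $(u_N(t))_{t>0}$ converge to those of $u^\infty$, and $N^{1/3}M(N^{2/3}t)\to\EE\,u^\infty(t,0)$. The same holds if $J$ is changed at finitely many fixed rescaled times, so that $r$ is a step function of $t$, which may change sign.
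\end{theorem}

\subsection{Correlation inequalities}

Let $\chi_j$, $j\in\mathbb Z_P$, $|j|\le P/2$, be the Fourier eigenvalues of the kernel $N\mu(m_km_l)$, and put
\[
\chi=\chi_0,\qquad v=\mu(m_0^2)=\frac1{NL}\sum_j\chi_j .
\]
We use the FKG and Griffiths inequalities freely. The latter show that $\chi\ge1$ and that $\chi$ increases with $g$. Newman's inequality \cite{Newman} states that, for nonnegative linear combinations $X_0,X$ of spins and odd $q$,
\begin{equation}\label{newman}
\mu(X_0X^q)\le q!!\,\mu(X_0X)\,\mu(X^2)^{(q-1)/2}.
\end{equation}

The Ding--Song--Sun inequality \cite{DSS} states that the covariance of two spins of a ferromagnet in arbitrary external fields is at most its zero-field value. Let $\mu'$ be $\mu$ with any external fields added. Since the inequality holds for all fields, the centred variables $m_k$ and $\ip fm$ are sub-Gaussian under $\mu'$, with variance parameters $v$ and $\chi|f|^2/N$. Write $H$ for relative entropy. The entropy inequality $\rho(f)\le H(\rho|\mu')+\log\mu'(e^f)$ then gives
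\begin{equation}\label{T}
N|\rho(m)-\mu'(m)|^2\le2\chi H(\rho|\mu')
\end{equation}
for every law $\rho$. For independent worldlines, or a single one, this holds with $\chi=1$.

\section{A single worldline in a non-static field}\label{sec:one}

\subsection{Response to the field}

Let $F(h)=\nabla\Lambda(h)$ and $A(h)=\nabla^2\Lambda(h)$ be the mean and the covariance kernel of $\nu_h$. At $h=0$ the covariance is $K_{kl}=(\theta^d+\theta^{P-d})/(1+\theta^P)$, where $d=d(k,l)$ is the distance on the ring. It satisfies $K1=1$, and its eigenvalues are
\begin{equation}\label{K}
\hat K_j=\Big(1+\frac{\sin^2(\pi j/P)}{\sinh^2a}\Big)^{-1},\qquad 1-\hat K_j\asymp\min\{1,j^2/L^2\}.
\end{equation}
Let $R(h)=Kh-F(h)$ be the nonlinear part of the response. Put $E_{kl}=\theta^{d(k,l)/9}$. Then $E1\le C$, and $KE\le CE$ entrywise.

\begin{lemma}\label{L1}
For every field $h$ we have $A_{kl}(h)\ge0$ and
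\[
\tfrac12K_{kl}\,\big(F_k(h)^2+F_l(h)^2\big)\le K_{kl}-A_{kl}(h)\le CE_{kl}\,(Eh^2)_k .
\]
In particular $\|A(h)\|\le1$, each $R_k$ is increasing and odd, and $|R(h)|\le CE|h|^3$ pointwise.
\end{lemma}

\begin{proof}
Summing out a spin with field $\alpha$ between couplings $B',B''\ge0$ leaves a coupling $\tilde B$ with
\[
e^{4\tilde B}=\frac{\cosh2\alpha+\cosh2(B'+B'')}{\cosh2\alpha+\cosh2(B'-B'')}.
\]
So $\tilde B\ge0$, and $\tilde B$ is largest at $\alpha=0$, where $\tanh\tilde B=\tanh B'\tanh B''$. By induction along both arcs, the marginal $q_{\pm\pm}$ of two distinct spins $k,l$ has a coupling with $0\le\tanh\tilde B\le K_{kl}$.

Put $x^2=q_{++}q_{--}$ and $y^2=q_{+-}q_{-+}$. The correlation coefficient of the two spins is $x^2-y^2$ divided by the square root of the product of the four one-spin probabilities. By Cauchy--Schwarz this square root is at least $(x+y)^2$. The coefficient therefore lies between $0$ and $(x-y)/(x+y)=\tanh\tilde B$. Hence
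\[
0\le A_{kl}\le K_{kl}\sqrt{(1-F_k^2)(1-F_l^2)},
\]
which is also true for $k=l$ and gives the lower bound.

For the upper bound, take four points of diameter $D$. The two longest of the four gaps between them have length at least $D/3$, and they split the points into two groups. By FKG, the covariance of two spin products, one from each group, is bounded in modulus by the sum of the pair covariances, hence by $C\theta^{D/3}$. The fourth cumulant is a polynomial in the moments that vanishes when the groups are independent. So in any field the cumulant of $k,l,k',l'$ is at most $CE_{kl}E_{kk'}E_{kl'}$ in modulus. Third cumulants vanish at $h=0$, and Taylor's formula gives $K_{kl}-A_{kl}\le CE_{kl}(E|h|)_k^2\le CE_{kl}(Eh^2)_k$.
\end{proof}

For a constant field $x$, the transfer matrix gives, with $\alpha=x/\kappa$,
\begin{equation}\label{const}
F_k(x1)=\frac{\sinh\alpha}{\sqrt{\sinh^2\alpha+p^2}}\cdot\frac{\lambda_+^P-\lambda_-^P}{\lambda_+^P+\lambda_-^P},\qquad
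\lambda_\pm=\cosh\alpha\pm\sqrt{\sinh^2\alpha+p^2}.
\end{equation}

\subsection{Relaxation under single-spin updates}

Let $\cE_h(f,f)=\gamma^{-1}\sum_k\nu_h(\Var_kf)$, where $\Var_k$ is the variance given all spins but $\sigma(k)$. At $h=0$, heat-bath updates at rate one satisfy Glauber's equation \cite{Glauber}
\begin{equation}\label{glauber}
\frac{d}{dt}\EE\sigma(k)=-\EE\sigma(k)+\frac{1-\gamma}2\,\EE[\sigma(k-1)+\sigma(k+1)].
\end{equation}
By (\ref{K}), the generator of $\cE_0$ therefore maps $\sigma$ to $-K^{-1}\sigma$. Together with the monotone coupling, (\ref{glauber}) also shows that the rate-one chain has gap $\gamma$ on the ring, and gap at least $c/\ell^2$ on an arc of $\ell$ bonds with fixed end spins.

Call a bond with unequal spins a \emph{kink}, and let $n$ be the number of kinks. For either rule in the field $h$, put
\[
\cV_h[\psi](\sigma)=\sum_{\sigma'}\mathrm{rate}(\sigma\to\sigma')\,\ip\psi{\sigma'-\sigma}^2 .
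\]
Under the single-spin rule with $\|h\|_\infty\le2$, a spin that touches no kink flips at rate at most $C$. Hence
\begin{equation}\label{V}
\cV_h[\psi]\le C\sum_k\psi_k^2\big(\kappa^{-2}+\mathbf 1\{k\text{ touches a kink}\}\big)\le C\|\psi\|_\infty^2(L+n).
\end{equation}
Under $\nu$ the kinks are independent with odds $p$, conditioned on $n$ being even. Thus $\nu(e^n)\le(1+ep)^P\le e^{3L}$.

\begin{lemma}\label{L2}
If $\|h\|_\infty\le2$, then $\Ent_{\nu_h}(f^2)\le C\,\cE_h(f,f)$ for all $f$.
\end{lemma}

\begin{proof}
For the ring, or an arc with fixed end spins, let $\cQ(f)$ be the sum of the mean conditional variances over its free spins. We show that $\Ent f^2\le C\kappa^2\cQ(f)$. Let $\ell$ be the number of bonds and $C_*$ a large constant.

\emph{Short arcs and rings.} Suppose $\kappa\le\ell\le C_*\kappa$, so that $p\ell\asymp1$. The field changes probabilities and conductances by bounded factors, so we may take $h=0$. Normalize $\nu(f^2)=1$. On a ring we first condition on one spin. This costs at most $\log2$ in entropy and leaves an arc.

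Given $n$, the kinks are uniformly placed, and the updates that move a kink form the symmetric exclusion process. Its log-Sobolev constant is at most $C\ell^2$, uniformly in $n$ \cite{LY}. Every value of $n$ of the allowed parity has probability at least $c\binom\ell np^n\ge c(p\ell/n)^n$. Decomposing the entropy according to $n$ gives
\[
\Ent f^2\le C\ell^2\cQ(f)+C+C\nu(f^2n^{3/2}).
\]

To bound the last term, halve the arc repeatedly down to single bonds. Let $I$ be a subarc of depth $d$ with at least two bonds, so that it has at most $2^{1-d}\ell$ bonds. Let $\Omega_I$ be the event that $I$ contains at least two kinks. Its probability is at most $C4^{-d}$, whatever the end spins of $I$. Splitting $f$ into its conditional mean and the remainder, and using the gap on $I$, we get
\[
\nu(f^2\mathbf 1_{\Omega_I})\le C4^{-d}\big(\ell^2\cQ_I(f)+1\big),
\]
where $\cQ_I$ is the part of $\cQ$ from the interior of $I$. At least $n-1$ of the events $\Omega_I$ occur, and there are at most $2^d$ subarcs of depth $d$. Hence $n^{3/2}\le C+C\sum_I2^{d(I)/2}\mathbf 1_{\Omega_I}$. Summing over $I$ gives $\nu(f^2n^{3/2})\le C\ell^2\cQ(f)+C$.

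We have shown $\Ent f^2\le C\kappa^2\cQ(f)+C\nu(f^2)$. The last term is removed by the gap and Rothaus' inequality $\Ent f^2\le\Ent(f-\nu f)^2+2\Var f$ \cite{BGL}.

\emph{Long arcs and rings.} We use Cesi's recursion \cite{Cesi}. His two-block lemma states that
\[
\Ent f\le(1+C\eta)\,\nu\big[\Ent(f|\mathcal F_1)+\Ent(f|\mathcal F_2)\big]
\]
if the joint law of $\mathcal F_1,\mathcal F_2$ is within a factor $1\pm\eta$ of the product of its marginals and $\eta$ is small.

Let $\ell=x\kappa$ with $x>C_*$. Cover the system by two arcs of lengths in $[\ell/4,3\ell/4]$, with overlaps of length at least $\kappa\sqrt x$. This can be done in $c\sqrt x$ ways with mutually disjoint overlaps. As in Lemma~\ref{L1}, summing out an overlap leaves a coupling of size $O(e^{-c\sqrt x})$. So the two-block lemma applies to the complements of the two arcs, with $\eta=O(e^{-c\sqrt x})$. After averaging over the coverings, the constant at length $\ell$ is at most $1+C/\sqrt x$ times the largest constant at lengths in $[\ell/4,3\ell/4]$. The product of these factors over all scales is bounded.
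\end{proof}

\section{Thermal and quantum fluctuations in equilibrium}\label{sec:eq}

From now on $g\le9/8$, $g'=g(1-1/N)$ and $\varepsilon=\max\{g-1,0\}$. We combine an exact identity with correlation inequalities and a continuity argument, in the spirit of \cite{BFS}.

\subsection{An identity for every frequency}

The worldline rule satisfies
\begin{equation}\label{drift}
\cL^wm=-(1-g'K)m-\frac1N\sum_iR(h^i).
\end{equation}
Apply $-\mu(Y\cL^wY)=\sum_i\mu(\Var_{\nu_{h^i}}Y)$ to the Fourier modes $Y$ of $m$. This gives
\begin{equation}\label{SD}
(1-g'\hat K_j)\chi_j+\hat R_j=\hat A_j ,
\end{equation}
where $\hat R_j$ and $\hat A_j$ are the eigenvalues of the kernels $N\mu(m_kR_l(h^1))$ and $\mu(A_{kl}(h^1))$. The first kernel is nonnegative by FKG. With Lemma~\ref{L1} we obtain
\begin{equation}\label{easy}
|\hat R_j|\le\hat R_0,\quad\sum_j\hat R_j\ge0,\quad\hat A_j\le1,\quad\sum_j\hat A_j\le L,\quad|\hat A_j-\hat K_j|\le Cv .
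\end{equation}
In particular $\chi\le\min\{N,(1-g)^{-1}\}$ for $g\le1$.

Put $w=\mu((Kh^1)_0^2)$. We claim that
\begin{equation}\label{R0}
(w/12-Cv^3)\,g'\chi\le\hat R_0\le Cv\chi .
\end{equation}
Indeed, $\hat R_0=N\mu(m_0G(h^1))$ with $G(h)=\ip1{R(h)}$, and $\nabla G=(K-A)1$. Lemma~\ref{L1} and $F^2\ge\frac12(Kh)^2-R^2$ give
\[
\tfrac14K\big((Kh)^2\big)-CEh^6\le\nabla G\le CEh^2 .
\]
For $q=3,7$ let $Q_q(h)=\ip1{h^q}+\kappa^{-2}\sum_{k,l}E_{kl}(h_k+h_l)^q$. Since $h_l^{q-1}\le C(h_k+h_l)^{q-1}+Ch_k^{q-1}$, we have $\nabla Q_q\ge cEh^{q-1}$. Hence the odd functions
\[
CQ_3-G\qquad\text{and}\qquad G-\tfrac1{12}\ip1{(Kh)^3}+CQ_7
\]
are increasing, and by FKG they are positively correlated with $m_0$. Now $N\mu(m_0\ip1{h^1})=g'\chi$. So (\ref{newman}) gives $N\mu(m_0Q_q)\le Cv^{(q-1)/2}g'\chi$, and Griffiths' inequality gives $N\mu(m_0\ip1{(Kh^1)^3})\ge wg'\chi$. This proves (\ref{R0}).

It follows from (\ref{SD})--(\ref{R0}) that
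\begin{equation}\label{IR}
(1-\hat K_j)\chi_j\le1+C(v+\varepsilon)\chi,\qquad\sum_j(1-\hat K_j)\chi_j\le L+\varepsilon NLv .
\end{equation}
Use the second bound for $|j|>L$, and the first bound together with $\chi_j\le\chi$ for $|j|\le L$. By (\ref{K}),
\[
v\le C\Big(\frac1N+\varepsilon+\frac\chi{NL}+\frac{\sqrt{\chi+(v+\varepsilon)\chi^2}}N\Big).
\]
Young's inequality absorbs $v$ into the left side. Since $\tau_0^2\le NL$ and $\tau_0^3\le N^2$, we obtain
\begin{equation}\label{v}
v\le C(z^{1/2}+z^2)/\tau_0+C\varepsilon,\qquad z:=\chi/\tau_0 .
\end{equation}

\subsection{The susceptibility}

\begin{lemma}\label{L3}
(i) If $g\le1$, then $\chi\asymp\tau$ and $v\le C/\tau_0$. There is also $f\ge0$ with $\ip1f=1$ such that
\begin{equation}\label{fejer}
N\Var_\mu\ip fm\ge c\tau|f|^2,\qquad|f|^2\ge c(L^{-1}+\tau^{-1/2}).
\end{equation}
(ii) In the regime of Theorem~\ref{T2}, $\chi=O(N^{2/3})$ and $v=O(N^{-2/3})$.
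\end{lemma}

\begin{proof}
\emph{Lower bounds.} Suppose first that $1-g\ge C_*/\tau_0$, with $C_*$ large. Then $z\le1/C_*$, and (\ref{v}) gives $v\le v\chi\le CC_*^{-3/2}$. So (\ref{SD}) gives $(1-g'\hat K_j)\chi_j\ge1/4$ whenever $\hat K_j\ge1/2$. Hence
\[
\chi_j\ge c/(1-g)\qquad\text{for }|j|\le cL(1-g)^{1/2}.
\]
This also holds at $g=0$, where $\chi_j=\hat K_j$.

For general $g\le1$, apply this at $g_*=\max\{0,\min\{g,1-C_*/\tau_0\}\}$, which satisfies $1-g_*\asymp1/\tau$. The Fej\'er kernel $f$ built on the modes $|j|\le cL\tau^{-1/2}$ satisfies (\ref{fejer}) at $g_*$, and hence at $g$ by Griffiths' inequality. In particular $\chi\ge c\tau$.

\emph{Upper bounds.} If $\tau_0$ is bounded, then so are $N$ and $\chi\le N$. So let $\tau_0$ be large. It remains to treat $g\ge1-C_*/\tau_0$. We have
\begin{equation}\label{w}
\sqrt w\ge g\Big(\frac1{NL}\sum_j\hat K_j^2\chi_j\Big)^{1/2}-\frac gN,\qquad
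\frac{\tau_0}{NL}+\frac{\tau_0^{1/2}}N\ge\frac1{\tau_0}.
\end{equation}
Thus $w\ge c/\tau_0$ at $g=1-C_*/\tau_0$, and by Griffiths' inequality at all larger $g$. For $j=0$, (\ref{SD}) and (\ref{R0}) give
\begin{equation}\label{boot}
cw\chi\le1+\varepsilon\chi+Cv^3\chi .
\end{equation}
For $g\le1$ this implies $cz\le1+C(1+z)^7/\tau_0^2$, which excludes the value $z=1+2/c$. But $z$ is continuous in $g$, and $z\le1$ at $g=1-C_*/\tau_0$. So $z$ is bounded up to $g=1$, and (\ref{v}) completes (i).

In case (ii) we have $\tau_0^2\asymp NL$ and $\varepsilon=O(1/\tau_0)$. The term $j=0$ of (\ref{w}) gives $w\ge cz/\tau_0-C/N^2$. So (\ref{boot}) implies $z^2=O(1+z+(1+z)^7/\tau_0^2)$, and the same continuity argument applies.
\end{proof}

The lemma locates the breakdown of the static approximation. Let $g=1$ and $\bar m=\ip1m/L$. Then $v\asymp1/\tau_0$ and $\mu(\bar m^2)\asymp\tau_0/(NL)$, while (\ref{IR}) gives $\mu((m_0-\bar m)^2)\le CL/N$. So the non-static fraction $\mu((m_0-\bar m)^2)/v$ tends to $0$ if $\beta\Gamma\ll N^{1/3}$, and to $1$ if $\beta\Gamma\gg N^{1/3}$.

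\section{Dynamics of the order parameter}\label{sec:dyn}

\subsection{The deterministic flow}

Let $g\le1$, and let $\dot x=-x+F_0(gx1)$ with $x(0)=1$. By (\ref{const}), this becomes (\ref{flow}) as $P\to\infty$. Start the worldline rule with all spins up and put $e=m-x1$. Then $|e|\le2\sqrt L$, the jumps of $e$ are at most $2\sqrt L/N$, and $|F(h^i)-F(gx1)|\le|e|+\sqrt L/N$. Hence $\frac d{dt}\EE|e|^2\le8L/N$, that is,
\[
\EE\,(m_k(t)-x(t))^2\le8t/N .
\]
So (\ref{flow}) is the exact limit for the worldline rule.

For the single-spin rule, $M'(0)=-\gamma^{-1}[1-\tanh(2B+g'/\kappa)]$. As $P\to\infty$ this tends to $-1$, and the slope per sweep tends to $0$. Equation (\ref{flow}) predicts a slope strictly between these values, so it does not describe this rule in either unit of time. To treat both rules we work with entropy.

\subsection{Entropy inequalities}

For a law $\rho=f\mu$ put $H=H(\rho|\mu)$ and $\cD=\sum_i\mu(\Ent_{\nu_{h^i}}f)$. The first bound below is an instance of the method of Bauerschmidt--Dagallier \cite{BD} and Chen--Eldan \cite{CE}. An inequality with the exponent $2/3$ of the second was proved by Monmarch\'e \cite{Mon} for the classical double-well Curie--Weiss model. Here we need it uniformly in the dimension $P$ of the order parameter.

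\begin{lemma}\label{L4}
For every $\rho$,
\begin{align}
H&\le\chi e^{1+\varepsilon\chi}\,\cD,\label{lin}\\
H&\le C\big(\cD+(NL)^{1/3}\cD^{2/3}+NL\varepsilon^2\big),\label{nonlin}\\
|\rho(m)|^2&\le C\big(H/N+(LH/N)^{1/2}\big)\qquad\text{if }g\le1 .\label{mean}
\end{align}
\end{lemma}

\begin{proof}
\emph{Localization.} Observe $Y_s=s\sqrt N\,m+W_s$ for $0\le s\le g$, where $W$ is an independent Brownian motion for our inner product. Let $\mu_s,\rho_s$ be the conditional laws of the spins given $Y_s$, and let $H_s=\EE_\rho H(\rho_s|\mu_s)$. The law $\mu_s$ is the model with coupling $g-s$ in an external field. The chain rule for entropy, Girsanov's formula and (\ref{T}) give
\[
-\frac{dH_s}{ds}=\frac N2\,\EE_\rho|\rho_s(m)-\mu_s(m)|^2\le\chi(g-s)H_s .
\]
We have $\chi(y)\le\chi$ for $y\le g$, and $\chi(y)\le(1-y)^{-1}$ for $y<1$. Hence $\int_0^g\chi(y)dy\le1+\log\chi+\varepsilon\chi$. At $s=g$ the conditional law is $\nu_\phi^{\otimes N}$, with $\phi=Y_g/\sqrt N$. Entropy is subadditive for product measures, and further conditioning on $\phi$ lowers the mean conditional entropy. Therefore $H_g\le\cD$, which proves (\ref{lin}).

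\emph{Convexity.} Under $\mu$, the Hubbard--Stratonovich field $\phi$ has law $\pi\propto e^{-NV}$, where
\[
V(\phi)=V_0(\phi)+(g^{-1}-1)|\phi|^2/2,\qquad V_0(\phi)=|\phi|^2/2-\Lambda(\phi).
\]
Put $\cB=V_0(\phi+\zeta)-V_0(\phi)-\ip{\nabla V_0(\phi)}\zeta$ and $\Delta=F(\phi+\zeta)-F(\phi)$. Since $A$ has nonnegative entries, Lemma~\ref{L1} gives
\[
\ip\zeta{(1-A)\zeta}\ge\ip{(K-A)1}{\zeta^2}\ge\tfrac12\ip{F^2}{K\zeta^2},
\]
and therefore
\[
\cB\ge\frac12\int_0^1(1-s)\ip{F(\phi+s\zeta)^2}{K\zeta^2}\,ds .
\]
The function $s\mapsto F_k(\phi+s\zeta)$ has Lipschitz constant $\lambda_k=(K\zeta^2)_k^{1/2}$, and its modulus is at least $|\Delta_k|/2$ at one endpoint. So its modulus is at least $|\Delta_k|/4$ on an interval of length $|\Delta_k|/(4\lambda_k)$. The integral of $1-s$ over an interval is at least half its squared length. Hence
\[
\cB\ge2^{-10}\ip1{\Delta^4}\ge2^{-10}|\Delta|^4/L .
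\]
Also $V_0$ is convex with $1$-Lipschitz gradient, so $\cB\ge|\zeta-\Delta|^2/2$. Together,
\begin{equation}\label{breg}
|\Delta|^2\le32(L\cB)^{1/2},\qquad|\zeta|^2\le64(L\cB)^{1/2}+4\cB .
\end{equation}

\emph{Transport.} We use the above-tangent inequality for entropy \cite{CGH}. If $\phi\mapsto\phi+\zeta(\phi)$ is the optimal quadratic transport from $\pi_1$ to $\pi_2$, then
\begin{equation}\label{tangent}
H(\pi_2|\pi)\ge H(\pi_1|\pi)+\pi_1\Big(\ip{\nabla\log\tfrac{d\pi_1}{d\pi}}\zeta\Big)+N\pi_1\big(V(\phi+\zeta)-V(\phi)-\ip{\nabla V}\zeta\big).
\end{equation}
Our laws are finite Gaussian mixtures, so they are smooth and have finite moments and Fisher information.

Let $\bar\rho$ be the law of $\phi$ under $\rho$. Then $H=H(\bar\rho|\pi)+H_g$ and $\nabla\log(d\bar\rho/d\pi)=N[\rho(m|\phi)-F(\phi)]$. By (\ref{T}),
\begin{equation}\label{fisher}
\bar\rho\big(|\rho(m|\phi)-F(\phi)|^2\big)\le2H_g/N .
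\end{equation}
Take $\pi_1=\bar\rho$ and $\pi_2=\pi$. Put $y=\bar\rho(\cB)$ and $S=64(Ly)^{1/2}+4y$. Then
\[
H(\bar\rho|\pi)+Ny\le(2N\cD S)^{1/2}+N\varepsilon S/2 .
\]
Since $\varepsilon\le1/8$, Young's inequality absorbs all terms containing $y$ into $Ny$ and gives (\ref{nonlin}).

For $g\le1$, take instead $\pi_1=\pi$ and $\pi_2=\bar\rho$. This gives $N\pi(\cB)\le H$. Since $\pi(F)=0$, we have $\rho(m)=\bar\rho(\rho(m|\phi)-F)+\pi(\Delta)$. Now (\ref{breg}) and (\ref{fisher}) give (\ref{mean}).
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

\emph{Relaxation time.} Linearizing (\ref{lin}) and Lemma~\ref{L2} gives
\begin{equation}\label{poinc}
\Var_\mu Y\le\chi e^{1+\varepsilon\chi}\,\cE^w(Y,Y),\qquad\cE^w(Y,Y)\le C\cE^s(Y,Y).
\end{equation}
Conversely, take $Y=\ip fm$ with $f$ as in (\ref{fejer}). Then $\cE(Y,Y)\le C|f|^2/N$ for both rules. For the worldline rule this follows from $\|A\|\le1$. For the single-spin rule it follows from (\ref{V}), because by Griffiths' inequality a given bond is a kink with $\mu$-probability at most $C/\kappa$. By Lemma~\ref{L3}, the inverse gap is $\asymp\tau$.

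\emph{Upper bound on $M$.} Along either chain $-H'=\cE(f,\log f)\ge c\cD$, where $f$ now denotes the density at time $t$. For the worldline rule this is Jensen's inequality. For the single-spin rule it follows from $\cE(f,\log f)\ge4\cE(\sqrt f,\sqrt f)$ and Lemma~\ref{L2}.

The all-up state maximizes $|m|$, so $H(0)\le-N\log\nu(\text{all up})\le N(\log2+Pp)\le2NL$. Put $y=H/(NL)$. By (\ref{nonlin}), $y'\le-cy^{3/2}$ as long as $y\ge C\varepsilon^2$. Hence
\begin{equation}\label{Ht}
H(t)\le CNL\big((1+t)^{-2}+\varepsilon^2\big).
\end{equation}
For $g\le1$, use (\ref{Ht}) up to time $t/2$ and (\ref{lin}) afterwards. This gives $H(t)\le CNL(1+t)^{-2}e^{-ct/\tau}$. Since $|\EE m(t)|^2=LM(t)^2$, the upper bound follows from (\ref{mean}).

\emph{Lower bound at early times.} Let $\rho\propto e^{N\eta\ip1m}\mu$ with $0<\eta\le1$, and put $x=\rho(m_0)\ge0$. Then $H(\rho|\mu)\le NL\eta x$. Conditioning on all worldlines but the first gives
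\[
x=g'x+\eta-\rho\big(R_0(h^1+\eta1)\big).
\]
Under $\rho$, the variable $m_k-x$ is sub-Gaussian with parameter $v\le C/\tau$. Also $1-g'\le2/\tau$ and $x/\tau\le x^3+\tau^{-3/2}$. Lemma~\ref{L1} therefore gives $\eta\le C(x^3+\eta^3+\tau^{-3/2})$. Hence
\[
x\ge c\eta^{1/3}\qquad\text{for }C\tau^{-3/2}\le\eta\le c .
\]

Let $\rho_t$ be the law of the chain started from $\rho$, and let $H(t)=H(\rho_t|\mu)$. We claim that
\begin{equation}\label{speed}
\Big|\frac d{dt}\rho_t(\ip1m)\Big|^2\le\frac{CL}N\,(-H').
\end{equation}
For the worldline rule, the derivative is $N^{-1}\sum_i\rho_t(\ip1{F(h^i)-\sigma_i})$. By (\ref{T}) for one worldline, its square is at most $2L\cD/N$. For the single-spin rule, Cauchy--Schwarz and (\ref{V}) bound the square by
\[
C\,\cE^s(\sqrt f,\sqrt f)\,N^{-2}\sum_i\rho_t(L+n_i),
\]
where $n_i$ counts the kinks of $\sigma_i$. Since $d\mu/d\nu^{\otimes N}\le e^{NL}$, the entropy inequality gives $\sum_i\rho_t(n_i)\le H+4NL\le5NL$. This proves (\ref{speed}).

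Integrating, $|\rho_t(m_0)-x|\le C(t\eta x)^{1/2}$. Choose $\eta=c_1(1+t)^{-3/2}$ with $c_1$ small, which is allowed when $1+t\le c\tau$. The error is then at most $x/2$. By monotonicity, $M(t)\ge\rho_t(m_0)\ge c(1+t)^{-1/2}$.

\emph{Lower bound at late times.} Let $\tau=\tau_0$, and take again $Y=\ip fm$ from (\ref{fejer}). By (\ref{w}), $\Var_\mu Y\ge c/\tau$. Monotonicity and spin-flip symmetry give $|e^{t\cL}Y|\le M(t)$ pointwise. The spectral theorem and Jensen's inequality give
\[
M(t)^2\ge\mu\big((e^{t\cL}Y)^2\big)\ge\Var_\mu(Y)\,e^{-2t\cE(Y,Y)/\Var_\mu Y}\ge c\tau^{-1}e^{-Ct/\tau}.
\]
This covers the range $1+t\ge c\tau$. \qed

\section{Dynamics at and across the quantum critical point}\label{sec:qcp}

We now prove Theorem~\ref{T2}. Constants may depend on $b$, $r$ and the test function. Here $L\sim bN^{1/3}$ and $\kappa\to\infty$. Fix a trigonometric polynomial $\psi$ on $\mathbb T$, write $\psi_k=\psi(bk/P)$, and let $U=\ip\psi m$. We first estimate the drift and noise of $U$ in equilibrium, and then transfer the estimates to the all-up start.

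By Lemma~\ref{L3}(ii) and (\ref{newman}), all $\mu$-moments of $u_N(x)$ are bounded. In particular $U-\int\psi u_N\to0$ in $L^2(\mu)$. By (\ref{IR}), $\chi_j\le CL^2/j^2$ for $0<|j|\le L$, and $\sum_j(1-\hat K_j)\chi_j\le CL$. Therefore
\begin{equation}\label{modes}
\frac{N^{2/3}}{NL}\sum_{|j|>j_0}\chi_j\le\frac C{j_0}+o(1),\qquad
\mu\big((m_k-m_l)^2\big)\le\frac CN\Big(1+\frac{d(k,l)^2}{\kappa^2}\Big).
\end{equation}
By the first bound, Fej\'er means approximate $u_N$ in $L^2(\mu\otimes dx)$, uniformly as $N\to\infty$. By the moment bounds, their cubes approximate $u_N^3$ in $L^1(\mu\otimes dx)$.

\subsection{The drift for worldline updates}

Lemma~\ref{L1}, applied along the segment from $m_k1$ to $h^i$, gives
\[
|R_k(h^i)-R_k(m_k1)|\le C\big[(E(h^i)^2)_k+m_k^2\big]\,\big(E|h^i-m_k1|\big)_k .
\]
By (\ref{modes}), the right side has $\mu$-mean $O(N^{-2/3}N^{-1/2})=o(1/N)$.

The odd function (\ref{const}) has derivative $1$ at $0$. It converges to $x/\sqrt{1+x^2}$ uniformly on the complex disc $|x|\le1/2$. So $R_k(x1)=(\frac12+o(1))x^3+O(|x|^5)$. By (\ref{K}), $N^{2/3}(g'\hat K_j-1)\to r-\frac14(2\pi j/b)^2$. Substituting in (\ref{drift}) gives
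\begin{equation}\label{wdrift}
N^{2/3}\cL^wU=\int_{\mathbb T}\Big[\big(\tfrac14\psi''+r\psi\big)u_N-\tfrac12\psi u_N^3\Big]dx+o(1)\qquad\text{in }L^1(\mu).
\end{equation}

\subsection{The drift for single-spin updates}

The function $\cL^sU$ involves the kinks and is not determined by $m$. We show that its time integral is nevertheless close to that of $\cL^wU$.

Let $h=h^1$ be distributed under $\mu$, and let $\varrho=d\nu_h/d\nu$. Since $0\le\Lambda(h)\le|h|^2/2$, we have $|\log\nu(\varrho^q)|\le C_q|h|^2$ for every real $q$. Since $Lv\to0$, Jensen's inequality and (\ref{newman}) give $\mu(e^{\lambda|h|^2})\le\mu(e^{\lambda Lh_0^2})\to1$ for every $\lambda>0$. Thus
\begin{equation}\label{dens}
\varrho\to1\quad\text{and}\quad1/\varrho\to1\qquad\text{in }L^q(\mu\otimes\nu)\text{ for every }q<\infty .
\end{equation}

Put $X=\ip\psi\sigma$ and $X'=\ip{(1-K)\psi}\sigma$. Let $f$ be a function of one worldline with $\nu_h(f)=0$. Glauber's equation gives $\cE_0(X-X',f)=\nu(Xf)$. Hence
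\begin{equation}\label{three}
\cE_h(X,f)-\Cov_{\nu_h}(X,f)=\big[\cE_h(X,f)-\cE_0(X,f)\big]+\cE_0(X',f)+\nu_h\big(Xf(\varrho^{-1}-1)\big).
\end{equation}
A flip $\sigma\leftrightarrow\sigma'$ has conductance $\gamma^{-1}(\nu_h(\sigma)^{-1}+\nu_h(\sigma')^{-1})^{-1}$. Its ratio to the zero-field conductance therefore lies between $\varrho(\sigma)$ and $\varrho(\sigma')$. The functions $(\varrho-1)^2/\varrho$ and $1/\varrho$ are convex, and $\nu_h(f^2)\le C\cE_h(f,f)$ by Lemma~\ref{L2}. Cauchy--Schwarz thus bounds the square of (\ref{three}) by $C\,\Xi(h)\,\cE_h(f,f)$, where
\[
\Xi(h)=\nu\Big(\frac{(\varrho-1)^2}\varrho\big(\cV_0[\psi]+X^2\big)+\frac1\varrho\,\cV_0[(1-K)\psi]\Big).
\]
The variables $n/L$ and $X^2/L$ have bounded $\nu$-moments of all orders, and $\|(1-K)\psi\|_\infty\to0$. So (\ref{V}) and (\ref{dens}) give $\mu(\Xi)=o(L)$.

Apply this to each worldline given the others, and sum. For every function $f$ of the whole system,
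\[
\big|\mu\big(f\,(\cL^s-\cL^w)U\big)\big|^2\le o(L/N)\,\cE^s(f,f).
\]
The Kipnis--Varadhan inequality \cite[Ch.~2]{KLO} states that a stationary reversible chain satisfies $\EE\sup_{t\le T}(\int_0^tZ\,ds)^2\le24T\sup_f\mu(fZ)^2/\cE(f,f)$. Since $N^{2/3}L/N$ is bounded, the stationary single-spin chain satisfies
\begin{equation}\label{KV}
\EE\sup_{t\le TN^{2/3}}\Big(\int_0^t(\cL^s-\cL^w)U\,ds\Big)^2\to0 .
\end{equation}

\subsection{The noise}

In rescaled time, the predictable quadratic variation of the martingale part of $U$ grows at rate $N^{-4/3}\sum_i\cV_{h^i}[\psi](\sigma_i)$. We may replace each $\cV_{h^i}$ by $\cV_0$, with an error $o(L)$ in $L^1(\mu)$. For the worldline rule this follows from (\ref{dens}) and H\"older's inequality. For the single-spin rule, the field changes each rate by a factor $1+O(1/\kappa)$.

The mean $\nu(\cV_0[\psi])$ equals $2\ip\psi{K\psi}$ for the worldline rule and $2|\psi|^2$ for the single-spin rule. Both are $(2+o(1))N^{1/3}\int\psi^2$. By (\ref{dens}), the $\mu$-mean of $\cV_0[\psi](\sigma_1)$ differs from this by $o(L)$, and its second moment is $O(L^2)$. By (\ref{poinc}),
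\[
\Var_\mu\Big(\frac1N\sum_i\cV_0[\psi](\sigma_i)\Big)\le\frac{C\chi L^2}N=o(L^2).
\]
So the rate converges to $2\int\psi^2$ in $L^1(\mu)$. Covariations follow by polarization. The jumps of $U$ are $O(L/N)$ and tend to zero.

\subsection{Passage to the limit}

Suppose first that the initial law has bounded entropy relative to $\mu$. The path law $\mathbb P'$ has the same entropy $H$ relative to the stationary path law $\mathbb P$, and for every event $\Omega$
\[
\mathbb P'(\Omega)\le\frac{H+\log2}{\log(1/\mathbb P(\Omega))}.
\]
Hence all the errors estimated above also vanish in $\mathbb P'$-probability, and $\int_0^T\!\int u_N^6$ is tight.

By (\ref{wdrift}), (\ref{KV}) and the martingale central limit theorem, the Fourier coefficients of $u_N$ are tight processes with continuous limits. Their martingale parts converge jointly to those of $\sqrt2\,\xi$. By (\ref{modes}), subsequential convergence holds in $L^2(\mathbb T)$ at fixed times. The approximation by Fej\'er means lets us pass to the limit in the cubic term. So every limit is a weak solution of (\ref{spde}) with $u^3$ square integrable in space and time. It is therefore the mild solution with the limiting initial datum.

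Now start with all spins up. Since $NL\asymp N^{4/3}$, (\ref{Ht}) bounds the entropy at any rescaled time $t_0>0$ by $C(1+t_0^{-2})$. So every subsequential limit $u$ solves (\ref{spde}) on $t>0$. Moreover $\int u_N$ is sub-Gaussian under $\mu$, with parameter $O(\chi L/N)=O(1)$. The entropy bound then makes $\int u_N(t)$ bounded in $L^2$, and its mean converges too.

It remains to identify $u$. Along a further subsequence the stationary chain converges to a stationary solution, whose law has full support. So for any constant $\alpha$, conditioning $\mu$ on $u_N$ lying in a small $L^2$-ball around $\alpha$ costs bounded entropy. The all-up chain dominates the chain started from this conditioned law. Let $N\to\infty$, shrink the ball, and let $\alpha\to\infty$. This gives
\[
\EE\int u(t)\ge\EE\int u^\infty(t).
\]
Let $u^{\infty}$ and $u^{\infty,t_0}$ be the solutions started from $+\infty$ at times $0$ and $t_0$, with the noise that drives $u$. Both $u(t)$ and $u^\infty(t)$ lie below $u^{\infty,t_0}(t)$. Moreover
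\[
\EE\int u^{\infty,t_0}(t)=\EE\int u^\infty(t-t_0)\to\EE\int u^\infty(t)\qquad(t_0\to0).
\]
So $u(t)$ and $u^\infty(t)$ are both the $L^1$-limit of $u^{\infty,t_0}(t)$, and they coincide.

Finally, suppose that $J$ is changed at a positive rescaled time. Let $Z(g)=\nu^{\otimes N}(e^{gN|m|^2/2})$. By Lemma~\ref{L3}(ii), $d\log Z/dg=NLv/2=O(N^{2/3})$ on every window $|g-1|=O(N^{-2/3})$. So $N^{1/3}|m|^2$ has bounded exponential moments of all orders. The logarithm of the ratio of the old and new Gibbs measures is $O(1+N^{1/3}|m|^2)$. By the entropy inequality, the law at the switching time has bounded entropy relative to the new measure as well. The first part of this subsection then applies on the next time interval, and so on. \qed

\section{Summary}

We have determined the critical quantum Monte Carlo dynamics of the infinite-range ferromagnet without the static approximation. The flow equation (\ref{flow}) is exact for worldline updates, but not for single-spin updates. The $t^{-1/2}$ law holds for both rules and ends at the relaxation time. For single-spin updates on the critical line, this time is of order
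\[
\Big(\frac P{\beta\Gamma}\Big)^2\min\{(\beta\Gamma N)^{1/2},N^{2/3}\}\quad\text{sweeps}.
\]
Thermal and quantum critical points therefore share the decay exponent $1/2$, but have different finite-size exponents, $1/2$ and $2/3$. At the crossover $\beta\Gamma\asymp N^{1/3}$ the order parameter becomes a random function of imaginary time. It obeys (\ref{spde}), also when the coupling is stepped across the critical point.

These results concern Monte Carlo time rather than Schr\"odinger evolution. They do not cover the ordered phase outside the critical window. The proofs rely on ferromagnetic correlation inequalities, so they do not extend as they stand to spin glasses.

\end{document}
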